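\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hur}{Hur}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sha}{Sha}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[equation]{Remark}

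\title{Random unramified Galois groups over a base field with unramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be a global field and $B$ the Galois group of its maximal unramified extension, taken away from a set of bad primes. The corresponding group of a $\Gamma$-extension of $k$ is an extension of $B$. Liu, Wood, and Zureick-Brown predicted its distribution for $k=\Q$, and asked for a prediction when $B$ is non-trivial. In Part I, we write down candidate moments and show that they come from a probability measure if and only if $B$ satisfies Shafarevich's bound on relations. We give a formula for this measure, determine its support, and prove that it passes the consistency test those authors proposed. In Part II, we prove that it is the true distribution over function fields of any fixed genus as $q\to\infty$, uniformly in the base curve.
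\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Fix a non-trivial finite group $\Gamma$. Liu, Wood, and Zureick-Brown \cite{LWZB} constructed a random profinite group to model the Galois group of the maximal unramified extension of a random totally real $\Gamma$-extension of $\Q$, away from $2|\Gamma|$. Their construction rests on two arithmetic facts, admissibility and Property E. The proofs of both use that $\Q$ has no unramified extensions.

Over a general base field $k$, the unramified extensions of $k$ persist in every $\Gamma$-extension $K$. For class groups one can split off this fixed part, as Cohen and Martinet do \cite{CM}. For non-abelian Galois groups one cannot. The fixed group $B$ may be infinite, it acts on the new part, and the extension need not split. This situation is called the \emph{third regime} in \cite[\S1.5]{LWZB}. That section asks what should replace Property E and how the distribution should be built, and it proposes a consistency test for any answer.

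In this paper we answer both questions, verify the test, and prove the resulting prediction for function fields with large constant field. These results fall short of the central problem of the subject, which is to prove such a prediction over one fixed field. We obtain no new averages over number fields, and none for fixed $q$.

\subsection{Main results}
Let $\Sigma$ be a finite set of odd primes not dividing $|\Gamma|$. A \emph{$\Gamma$-group} is a pro-$\Sigma$ group $X$ with an action of $\Gamma$. We write $[X,\Gamma]$ for the closed subgroup generated by the elements $x^{-1}\gamma(x)$, and $X_\Gamma=X/[X,\Gamma]$. A profinite group is \emph{small} if it has finitely many open subgroups of each index.

Let $B$ be a small pro-$\Sigma$ group. A \emph{$B$-admissible group} is a small $\Gamma$-group $X$ with an isomorphism $B\to X_\Gamma$. These form a space $\cP_B$, described in Section~\ref{S:not}. A \emph{target} is a pair $\bH=(H,\beta)$, where $H$ is a finite $\Gamma$-group and $\beta\colon B\to H_\Gamma$ is a surjection. We let $\Sur(X,\bH)$ be the set of $\Gamma$-equivariant surjections $X\to H$ that induce $\beta$. For an integer $s\ge1$, put
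\begin{equation}\label{E:mom}
m_s(\bH)=\frac{|N^\Gamma|}{|N|^s},\qquad\text{where }N=[H,\Gamma].
\end{equation}
Writing $h^i=\dim_{\F_p}H^i$, we call a profinite group $\cG$ \emph{$s$-balanced} if
\begin{equation}\label{E:bal}
h^2(\cG,V)-h^1(\cG,V)+h^0(\cG,V)\le s\dim_{\F_p}V
\end{equation}
for every $p\in\Sigma$ and every finite irreducible $\F_p[\cG]$-module $V$. For a pro-$p$ group this is Shafarevich's bound: there are at most $s-1$ more relations than generators.

\begin{theorem}\label{T:group}
Let $B$ be a small pro-$\Sigma$ group and $s\ge1$. There is a probability measure $\mu_{B,s}$ on $\cP_B$ with
\[
\int|\Sur(X,\bH)|\,d\mu_{B,s}(X)=m_s(\bH)\qquad\text{for all targets }\bH
\]
if and only if $B$ is $s$-balanced. The measure is then unique. Its support consists of the $X$ for which $X\rtimes\Gamma$ is $s$-balanced.
\end{theorem}

The measure of each basic open set is given by the product formula \eqref{E:formula}. The condition on $X\rtimes\Gamma$ is the replacement for Property E. When $B=1$ and $s=1$, its case $V=\F_p$ says that $H^2(X,\F_p)^\Gamma=0$, which is Property E.

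Let $k$ be a global field and $S$ a set of $s\ge1$ places containing the archimedean ones. For $K/k$ finite, let $K^\#$ be the maximal unramified pro-$\Sigma$ extension of $K$ that is split completely above $S$. We say $(k,S)$ is \emph{good} if, for each $p\in\Sigma$, the characteristic of $k$ is not $p$ and $k^\#$ contains no primitive $p$th root of unity. We impose no condition on the class group of $k$.

\begin{theorem}\label{T:arith}
Let $(k,S)$ be good. Then $B=\Gal(k^\#/k)$ is $s$-balanced. If $K/k$ is a $\Gamma$-extension split completely at $S$, then $X_K=\Gal(K^\#/K)$ is $B$-admissible. If also $K\cap k(\mu_p)=k$ for all $p\in\Sigma$, then $X_K$ lies in the support of $\mu_{B,s}$.
\end{theorem}

\begin{conjecture}\label{C:main}
Let $(k,S)$ be good. As $K$ ranges over the $\Gamma$-extensions of $k$ split completely at $S$, the groups $X_K$ equidistribute for $\mu_{B,s}$, and the average of $|\Sur(X_K,\bH)|$ is $m_s(\bH)$.
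\end{conjecture}

As in \cite{SW}, the fields are to be taken in a natural order in which no fixed subfield other than $k$ occurs a positive proportion of the time.

For example, take $k=\Q(\sqrt{-23})$, $\Sigma=\{3\}$, and $|\Gamma|=2$, so that $B=\Z/3\Z$ and $s=1$. Formula \eqref{E:formula} gives $|X_K|=3$ with probability $\prod_{i\ge2}(1-3^{-i})\approx0.840$. It gives $|X_K|=9$ with probability $\frac16\prod_{i\ge1}(1-3^{-i})\approx0.093$.

Adding a place to $S$ kills a Frobenius element, whose image in $B$ is known. The test proposed in \cite{LWZB} is that killing enough random elements of this kind should recover the distributions of that paper. More is true.

\begin{theorem}\label{T:test}
Let $B$ be $s$-balanced, let $b_1,\dots,b_r\in B$, and let $B'$ be the quotient of $B$ by the closed normal subgroup they generate. Let $X$ have distribution $\mu_{B,s}$, and choose independent Haar random $x_i\in X$ above the $b_i$. Then the quotient of $X$ by the closed normal $\Gamma$-subgroup generated by the $x_i$ has distribution $\mu_{B',s+r}$. Moreover, $\mu_{1,1}$ is the distribution of the pro-$\Sigma$ completion of the random group of \cite{LWZB}.
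\end{theorem}

Now let $k$ be the function field of a smooth, projective, geometrically connected curve $C/\F_q$ of genus $g$, and let $S$ consist of $s$ rational points. We always assume that $q$ is prime to $|\Gamma|$ and that no prime of $\Sigma$ divides $q(q-1)$. Then $(k,S)$ is good. Let $E(n,L)$ be the set of $\Gamma$-extensions of $k$ that are split completely at $S$, have $n$ geometric branch points, and have each non-trivial conjugacy class of $\Gamma$ as the local monodromy at $L$ or more of those points. These sets are non-empty for suitable $n$ and large $q$ (Remark~\ref{R:nonempty}).

\begin{theorem}\label{T:FF}
For each finite $\Gamma$-group $H$ and all $g,s$, there is an $L_0$ with the following property. For all $(q,C,S)$ as above, all surjections $\beta\colon B\to H_\Gamma$, all $L\ge L_0$, and all $n$ with $E(n,L)\neq\emptyset$,
\[
\frac1{|E(n,L)|}\sum_{K\in E(n,L)}|\Sur(X_K,(H,\beta))|=m_s(H,\beta)+O(q^{-1/2}).
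\]
The implied constant depends only on $\Gamma,H,g,s,n$.
\end{theorem}

\begin{corollary}\label{C:FF}
Fix $g,s$, a finite set $\cC$ of finite $\Gamma$-groups, and $\epsilon>0$. There is an $L$ such that, for each $n$ and all $q$ large in terms of $n$, the following holds. For every $(C,S)$ with $E(n,L)\ne\emptyset$, the distribution of the pro-$\cC$ completion of $X_K$, for uniform $K\in E(n,L)$, is within $\epsilon$ in total variation of the one given by $\mu_{B,s}$.
\end{corollary}

\subsection{Previous work}
For $B=1$, Conjecture~\ref{C:main} is proposed in \cite{LWZB}, which builds on \cite{CL,CM,BBH}. That paper also computes the moments over $\F_q(t)$ as $q\to\infty$. Sawin and Wood \cite{SW} incorporate roots of unity and other signatures. Their number field conjecture assumes that the base has no unramified extensions. Willyard \cite{Wil} gives presentations and a predicted distribution for unramified Galois groups of global fields. We know of no earlier prediction for $X_K$ as an extension of a non-trivial $B$.

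Over $\F_q(t)$, Landesman and Levy \cite{LL} obtain each moment for all sufficiently large fixed $q$, which is a stronger mode of convergence than ours. See \cite{Ell} for a survey.

The inequality \eqref{E:bal} for arithmetic Galois groups goes back to Shafarevich for trivial $V$. For general $V$ it is essentially due to Liu \cite{Liu}, who also relates it to presentations, following Lubotzky \cite{Lub}. We include short proofs in the form we need. What is new here is that this inequality is equivalent to the existence of the measure. The method of recovering a measure from its moments is that of Sawin and Wood \cite{Saw,SWm}.

\subsection{Methods and outline of the paper}
Section~\ref{S:facts} contains the number theory. In Section~\ref{S:mom} we show that only one measure can have the moments \eqref{E:mom}, and we find a formula for it. In Section~\ref{S:model} we construct the measure. The idea is to present $B$ with exactly $s-1$ more relations than generators, allowing redundant relations, and then to perturb every relation at random. For the converse, we use Heisenberg groups to detect each class in $H^2(B,V)$ by a moment.

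In Part II we count points on Hurwitz schemes of covers of $C$ that lift a given unramified cover. Unlike \cite{LWZB}, we do not count their components. We show instead that the components above a given component for $\Gamma$ form a torsor, and that Frobenius has exactly one fixed point on it. The invariant that separates them is a variant of the lifting invariant of Ellenberg, Venkatesh, and Westerland \cite{Wood}. The central extension needed to define it may not exist over the finite group, but it exists after pulling back to the fundamental group of the punctured curve.

\subsection{Further directions}
When $|H|$ shares a factor with $q-1$, our argument still determines the moments (Remark~\ref{R:roots}). It remains to find the corresponding measure, which should combine $\mu_{B,s}$ with the orientations of \cite{SW}. One also expects that homological stability would give Theorem~\ref{T:FF} with $q$ fixed and large.

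\subsection{Basic definitions and notation}\label{S:not}
Homomorphisms of profinite groups are continuous. Our $\Gamma$-groups have odd order, so they are prosolvable. We use the standard consequences of the Schur--Zassenhaus theorem freely. In particular, taking $\Gamma$-fixed points is exact, $X=X^\Gamma[X,\Gamma]$, and $[[X,\Gamma],\Gamma]=[X,\Gamma]$. The maximal pro-$\Sigma$ quotient of $X\rtimes\Gamma$ is $X_\Gamma$. The group $H^2(X\rtimes\Gamma,V)$ classifies extensions of $\Gamma$-groups of $X$ by $V$.

For a finite set $\cC$ of finite $\Gamma$-groups, a finite $\Gamma$-group is \emph{level $\cC$} if it can be obtained from $\cC$ by taking finite products, $\Gamma$-subgroups, and $\Gamma$-quotients. We write $X^\cC$ for the inverse limit of the level $\cC$ quotients of $X$, and we give $B$ the trivial action. If $X$ is small, then $X^\cC$ is finite by Lemma~\ref{L:finite}.

Let $\cP_B^\cC$ be the countable discrete set of isomorphism classes of level $\cC$ targets for which $\beta$ induces $B^\cC\simeq H_\Gamma$. The set $\cP_B$ of isomorphism classes of $B$-admissible groups is the inverse limit of the $\cP_B^\cC$, and we give it the limit topology.

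\bigskip
\begin{center}{\bf Part I: A random extension of $B$}\end{center}

\section{Facts about $\Gal(K^\#/K)$}\label{S:facts}
Let $K/k$ be a $\Gamma$-extension split completely at $S$. The groups $X_K$ and $B$ are small, because they are prosolvable and $S$-class groups are finite. We choose a splitting $\Gal(K^\#/k)=X_K\rtimes\Gamma$.

The inertia subgroups of this group have order dividing $|\Gamma|$, and the decomposition groups at $S$ are trivial. So its maximal pro-$\Sigma$ quotient is a quotient of $B$. Conversely, $k^\#\subset K^\#$. Thus $(X_K)_\Gamma=B$. Any two splittings are conjugate under $[X_K,\Gamma]$, so $X_K$ is a well-defined point of $\cP_B$.

\begin{proposition}\label{P:bal}
Let $(k,S)$ be good. Let $K$ be either $k$, or a $\Gamma$-extension split completely at $S$ with $K\cap k(\mu_p)=k$ for all $p\in\Sigma$. Then $\cG=\Gal(K^\#/k)$ is $s$-balanced.
\end{proposition}

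\begin{proof}
If $\mu_p\subset K^\#$, then $\Gal(k(\mu_p)/k)\simeq\Gal(K(\mu_p)/K)$ is a $\Sigma$-group. Then $\mu_p\subset k^\#$, which is excluded. So for an irreducible $\F_p[\cG]$-module $V$, the module $V'=\Hom(V,\mu_p)$ has $H^0(k,V')=0$.

Let $\mathcal L_v\subset H^1(k_v,V)$ be the unramified subgroup for $v\notin S$, and $0$ for $v\in S$. Let $D\subset H^1(k,V')$ be the dual Selmer group. Let $U$ be the absolute Galois group of $K^\#$, and $G_v$ that of $k_v$.

For $v\in S$ put $J_v=G_v$. For $v\notin S$, let $J_v\subset G_v$ be the inertia group of the completion of $K$. Then $J_v\subset U$, and $G_v/J_v$ is either trivial or an extension of $\widehat\Z$ by a group of order prime to $p$. Hence
\[
H^2(G_v/J_v,V)=0\qquad\text{and}\qquad H^1(k_v,V)/\mathcal L_v=\Hom_{G_v}(J_v,V).
\]
By the maximality of $K^\#$, restriction to the $J_v$ gives an injection
\[
\Hom_\cG(U,V)\hookrightarrow\bigoplus_vH^1(k_v,V)/\mathcal L_v.
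\]
Consider the exact sequence
\[
0\to H^1(\cG,V)\to H^1(k,V)\to\Hom_\cG(U,V)\to H^2(\cG,V)\to H^2(k,V).
\]
It shows that $H^1(\cG,V)$ is the Selmer group for $(\mathcal L_v)$.

We now use Poitou--Tate duality \cite[\S8.6]{NSW}. The image of the last map lies in $\Sha^2(k,V)$, which is dual to $\Sha^1(k,V')$. Its kernel embeds in the cokernel of $H^1(k,V)\to\bigoplus_v H^1(k_v,V)/\mathcal L_v$, which is dual to $D/\Sha^1(k,V')$. Therefore $h^2(\cG,V)\le\dim D$. The Greenberg--Wiles formula \cite[8.7.9]{NSW} gives
\[
h^1(\cG,V)-\dim D=h^0(k,V)-h^0(k,V')+\sum_v\bigl(\dim\mathcal L_v-h^0(k_v,V)\bigr)=h^0(\cG,V)-s\dim V,
\]
and \eqref{E:bal} follows.
\end{proof}

Theorem~\ref{T:arith} follows from this proposition and Theorem~\ref{T:group}.

\section{Determination of the measure from its moments}\label{S:mom}
We fix $\cC$ throughout this section.

\begin{lemma}\label{L:finite}
There is an integer $b$ such that the order of a level $\cC$ group $X$ is bounded in terms of $\cC$ and $\sum_{|H|\le b!}|\Sur_\Gamma(X,H)|$.
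\end{lemma}

\begin{proof}
By \cite[Corollary 5.3]{LWZB}, the chief factors of $X\rtimes\Gamma$ have order at most some $b$ depending only on $\cC$. A minimal normal subgroup of a primitive permutation group is transitive, so every maximal subgroup of $X\rtimes\Gamma$ has index at most $b$.

The intersection of the kernels of the surjections in the statement thus lies in the Frattini subgroup of $X\rtimes\Gamma$. This bounds the number of generators of $X\rtimes\Gamma$, and hence of $X$. Level $\cC$ groups with a bounded number of generators have bounded order \cite[\S3.2]{LWZB}.
\end{proof}

Let $H$ be level $\cC$ and put $G=H\rtimes\Gamma$. Let $\cV$ be the set of isomorphism classes of irreducible $G$-modules $V$ such that $V\rtimes H$ is level $\cC$. It is finite, since chief factors are bounded. If an extension $E$ of $H$ by an irreducible $V$ is level $\cC$, then $V\in\cV$, because $V\rtimes H$ is a quotient of $E\times_HE$.

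For $V\in\cV$, let $Q_V$ be the order of the field $\End_G(V)$. The classes of level $\cC$ extensions form a subspace $W_V\subset H^2(G,V)$ over this field. Define integers $w_V$ and $a_V$ by
\[
Q_V^{w_V}=|W_V|,\qquad Q_V^{a_V}=\frac{|H^1(G,V)|\,|V|^s}{|H^0(G,V)|}.
\]
If $\Gamma$ acts trivially on $V$, then $V$ is an $H_\Gamma$-module. In that case, let $W_V^0\subset W_V$ be the subspace of classes inflated from $H_\Gamma$, and let $w_V^0$ be its dimension. We put
\[
P_V=\begin{cases}\prod_{i=1}^\infty\bigl(1-Q_V^{\,w_V-a_V-i}\bigr)&\text{if $\Gamma$ acts non-trivially on $V$,}\\[3pt]
\prod_{i=w_V^0}^{w_V-1}\bigl(1-Q_V^{\,i-a_V}\bigr)&\text{if $\Gamma$ acts trivially on $V$.}\end{cases}
\]

\begin{proposition}\label{P:formula}
Let $\nu$ be a probability measure on $\cP_B^\cC$ whose moment at every level $\cC$ target is given by $m_s$. Then for all $\bH\in\cP_B^\cC$,
\begin{equation}\label{E:formula}
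\nu(\bH)=\frac{m_s(\bH)}{|\Aut\bH|}\prod_{V\in\cV}P_V.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi\in\Sur(X,\bH)$ have kernel $R$. Since $R$ is solvable, it is trivial if and only if it has no $X\rtimes\Gamma$-equivariant surjection to any $V\in\cV$. For a tuple $j=(j_V)$ of non-negative integers, put $T_j=\prod_VV^{j_V}$. The $q$-binomial theorem, applied for each $V$, gives
\begin{equation}\label{E:mobius}
1_{R=1}=\sum_j|\Sur_{X\rtimes\Gamma}(R,T_j)|\prod_V\frac{(-1)^{j_V}Q_V^{\binom{j_V}2}}{|\GL_{j_V}(Q_V)|}.
\end{equation}
We will sum this over $\phi$ and integrate over $X$. The left side then becomes $|\Aut\bH|\,\nu(\bH)$.

A surjection $R\to T_j$ determines a quotient of $X$ that is an extension $E_\eta$ of $H$ by $T_j$, with class $\eta\in\prod_VW_V^{j_V}$. Pairs $(\phi,R\to T_j)$ with class $\eta$ correspond to surjections $X\to E_\eta$ lying over elements of $\Sur(X,\bH)$, taken modulo automorphisms of the extension. These automorphisms act freely and form the group $Z^1(H,T_j)^\Gamma$. We have
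\[
|Z^1(H,V)^\Gamma|=|H^1(G,V)|\,|V^\Gamma|/|H^0(G,V)|.
\]

Since $X_\Gamma=B^\cC=H_\Gamma$, such surjections can exist only if $(E_\eta)_\Gamma=H_\Gamma$. In that case $E_\eta$ is a target, with moment $m_s(\bH)|T_j^\Gamma|/|T_j|^s$.

The equality $(E_\eta)_\Gamma=H_\Gamma$ fails exactly when the pushout of $E_\eta$ to some irreducible quotient of $T_j$ is pulled back from an extension of $H_\Gamma$ with trivial $\Gamma$-action. So it holds exactly when, for every $V$ with trivial $\Gamma$-action, the $j_V$ components of $\eta$ in $W_V$ are linearly independent modulo $W_V^0$. Therefore
\[
\int\sum_\phi|\Sur_{X\rtimes\Gamma}(R,T_j)|\,d\nu=m_s(\bH)\prod_Vn_V(j_V)\,Q_V^{-a_Vj_V}.
\]
Here, dropping subscripts, $n(j)=Q^{wj}$ if $\Gamma$ acts non-trivially, and otherwise
\[
n(j)=Q^{w^0j}\prod_{0\le i<j}(Q^{w-w^0}-Q^i).
\]

Since $|\GL_j(Q)|\gg Q^{j^2}$, the series obtained from \eqref{E:mobius} converges absolutely, and it factors over $V$. We evaluate the factors with the identities
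\[
\sum_j\frac{(-z)^jQ^{\binom j2}}{|\GL_j(Q)|}=\prod_{i\ge1}(1-zQ^{-i}),\qquad
\sum_j(-z)^jQ^{\binom j2}\binom dj_Q=\prod_{i=0}^{d-1}(1-zQ^i).
\]
Taking $z=Q^{w-a}$ in the first, and $z=Q^{w^0-a}$ and $d=w-w^0$ in the second, gives $P_V$.
\end{proof}

\begin{corollary}\label{C:robust}
Let $\nu_t$ be probability measures on $\cP_B^\cC$ whose moment at each level $\cC$ target $\bH$ tends to $m_s(\bH)$. Then the $\nu_t$ converge in total variation to a probability measure with the moments $m_s$.
\end{corollary}

\begin{proof}
We have $|\Sur_\Gamma(X,H)|=\sum_\beta|\Sur(X,(H,\beta))|$, a finite sum. So Lemma~\ref{L:finite} and Markov's inequality show that the $\nu_t$ are tight.

We also have $|\Sur_\Gamma(X,H)|^2\le\sum_{H'}|\Sur_\Gamma(X,H')|$, summed over the $\Gamma$-subgroups $H'$ of $H\times H$. Thus each function $|\Sur(X,\bH)|$ has bounded second moment for large $t$. Every subsequential limit is therefore a probability measure with the moments $m_s$. By Proposition~\ref{P:formula} there is only one such measure.
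\end{proof}

To interpret the factors $P_V$, we compare a group with its completions.

\begin{lemma}\label{L:compare}
Let $X$ be a small $\Gamma$-group, let $H=X^\cC$, and let $V\in\cV$. Then $H^1(G,V)=H^1(X\rtimes\Gamma,V)$, and $W_V$ injects into $H^2(X\rtimes\Gamma,V)$.
\end{lemma}

\begin{proof}
Every equivariant lift of $X\to H$ to a level $\cC$ extension of $H$ factors through $H$. Applied to $V\rtimes H$, this gives the first claim. If a class in $W_V$ dies in $H^2(X\rtimes\Gamma,V)$, then such a lift exists, and it splits the extension.
\end{proof}

\section{A random $B$-admissible group}\label{S:model}
\subsection{The construction}
Let $B$ be $s$-balanced, and fix $\cC$. Choose a surjection to $B^\cC$ from a free pro-$\Sigma$ group $F$ of finite rank $d$, with trivial $\Gamma$-action. We can rewrite \eqref{E:bal} as
\begin{equation}\label{E:bal2}
|H^2(B,V)|\le|Z^1(B,V)|\,|V|^{s-1}.
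\end{equation}

\begin{lemma}\label{L:pres}
There are $\rho_1,\dots,\rho_{d+s-1}\in F$ whose images normally generate $R=\ker(F^\cC\to B^\cC)$.
\end{lemma}

\begin{proof}
The quotient of $R$ by the intersection of its maximal $F$-normal subgroups is a semisimple module $\prod_V V^{r_V}$. It suffices to generate this module. If $r_V>0$, we have an exact sequence
\[
0\to Z^1(B^\cC,V)\to Z^1(F^\cC,V)\to\Hom_F(R,V)\to H^2(B^\cC,V),
\]
and the last map takes values in the level $\cC$ classes. Lemma~\ref{L:compare} for $X=B$, together with \eqref{E:bal2}, gives
\[
Q_V^{r_V}=|\Hom_F(R,V)|\le\frac{|V|^d\,|H^2(B,V)|}{|Z^1(B,V)|}\le|V|^{d+s-1}.
\]
By Wedderburn's theorem, these inequalities say that $d+s-1$ elements generate $\prod_V V^{r_V}$.
\end{proof}

Let $\mathcal F_n$ be the pro-$\Sigma$ completion of the free admissible $\Gamma$-group of \cite[\S3.1]{LWZB}. It satisfies $[\mathcal F_n,\Gamma]=\mathcal F_n$, and $|\Hom_\Gamma(\mathcal F_n,H)|=[H:H^\Gamma]^n$ for every finite $\Gamma$-group $H$. Let $\Phi_n$ be the free pro-$\Sigma$ product of $F$ and $\mathcal F_n$, so that $(\Phi_n)_\Gamma=F$.

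For $n\ge d$, choose independent Haar random elements $z_1,\dots,z_{d+s-1}$ and $y_1,\dots,y_{n+1-d}$ of $[\Phi_n,\Gamma]$. We define
\[
X_n=\bigl(\Phi_n\big/\langle\!\langle\,\rho_iz_i,\ y_j^{-1}\gamma(y_j)\,\rangle\!\rangle_{i,j,\gamma}\bigr)^\cC,
\]
where the brackets denote the closed normal $\Gamma$-subgroup generated. By Lemma~\ref{L:pres}, we have $(X_n)_\Gamma=B^\cC$. So $X_n$ is a random element of $\cP_B^\cC$.

\begin{lemma}\label{L:moments}
For each level $\cC$ target $\bH$, the expectation of $|\Sur(X_n,\bH)|$ tends to $m_s(\bH)$.
\end{lemma}

\begin{proof}
Let $N=[H,\Gamma]$ and $e=[N:N^\Gamma]$. An equivariant map $\phi\colon\Phi_n\to H$ compatible with $\beta$ consists of a lift of $F\to H_\Gamma$ to $H^\Gamma$ and a map $\mathcal F_n\to N$. There are $|N^\Gamma|^de^n$ of these.

A proper $\Gamma$-subgroup $N'$ of $N$ has $[N':N'^\Gamma]<e$. Otherwise $N=N^\Gamma N'$, and then $N=[N,\Gamma]\subset N'$. So a proportion $1-o(1)$ of the maps $\phi$ are surjective.

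A surjective $\phi$ takes $[\Phi_n,\Gamma]$ onto $N$, and takes each $\rho_i$ into $N$. It therefore kills $\rho_iz_i$ with probability $|N|^{-1}$, and it kills the relations from $y_j$ with probability $e^{-1}$. The limit of the expectation is thus
\[
|N^\Gamma|^de^n\cdot|N|^{-(d+s-1)}e^{-(n+1-d)}=|N|^{1-s}e^{-1}=m_s(\bH).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:group}}
\emph{Existence and uniqueness.}
Let $B$ be $s$-balanced. By Lemma~\ref{L:moments} and Corollary~\ref{C:robust}, each $\cP_B^\cC$ carries a probability measure with the moments $m_s$. By Proposition~\ref{P:formula} these measures are unique, so they are compatible as $\cC$ grows. Kolmogorov's extension theorem gives a unique $\mu_{B,s}$.

\emph{The support.}
Let $X\in\cP_B$, $H=X^\cC$, and $V\in\cV$. We claim that $P_V\ne0$ if and only if $w_V\le a_V$. This is clear when $\Gamma$ acts non-trivially on $V$. When it acts trivially, it suffices to show that $w_V^0\le a_V$. In this case $H^i(X\rtimes\Gamma,V)=H^i(B,V)$ for $i=0,1$. By Lemma~\ref{L:compare}, the space $W_V^0$ injects into the image of $H^2(B,V)$ in $H^2(X\rtimes\Gamma,V)$. So $w_V^0\le a_V$ follows from \eqref{E:bal} for $B$.

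If $X\rtimes\Gamma$ is $s$-balanced, then Lemma~\ref{L:compare} gives $w_V\le a_V$ for all $\cC$ and $V$. By \eqref{E:formula}, $X$ is in the support.

Conversely, suppose $X$ is in the support, and let $V$ be an irreducible module for $X\rtimes\Gamma$. Any finite set of classes in $H^2(X\rtimes\Gamma,V)$ comes from extensions of a finite quotient of $X$. So it lies in the image of $W_V$ once $\cC$ is large enough. The inequality $w_V\le a_V$ then gives \eqref{E:bal}.

\emph{Necessity.}
Suppose some measure has the moments $m_s$, and let $V$ be an irreducible $\F_p[B]$-module. Take distinct classes $\eta_1,\dots,\eta_t\in H^2(B,V)$. Choose a finite quotient $B_0$ of $B$ such that each $\eta_i$ comes from an extension $B_i$ of $B_0$ by $V$.

Let $W\ne0$ be a finite $\F_p[\Gamma]$-module with $W^\Gamma=0$, and put $N=W\oplus\Hom(W,V)$. Let $\widetilde N$ be the set $N\times V$ with the product
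\[
(w,f,v)(w',f',v')=(w+w',\,f+f',\,v+v'+f(w')).
\]
The group $B_0\times\Gamma$ acts on $\widetilde N$. Its commutator subgroup is the central subgroup $V$. So no proper subgroup of $\widetilde N$ surjects onto $N$, and $[\widetilde N,\Gamma]=\widetilde N$.

Let $H=N\rtimes B_0$, and let $H_i$ be the quotient of $\widetilde N\rtimes B_i$ that identifies the two copies of $V$. These are targets with coinvariants $B_0$, and
\[
m_s(\bH_i)=|V|^{1-s}m_s(\bH).
\]
As extensions of $H$ by $V$, the classes of $H_i$ and $H_j$ differ by the pullback of the difference of the classes of $B_i$ and $B_j$.

For $X\in\cP_B$, the map $H^2(B,V)\to H^2(X\rtimes\Gamma,V)$ is injective, since $B$ is the maximal pro-$\Sigma$ quotient of $X\rtimes\Gamma$. So each element of $\Sur(X,\bH)$ lifts to at most one $H_i$. When it does, it has $|Z^1(X,V)^\Gamma|=|Z^1(B,V)|$ lifts. Thus
\[
\sum_{i=1}^t|\Sur(X,\bH_i)|\le|Z^1(B,V)|\,|\Sur(X,\bH)|.
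\]
Integrating gives $t\le|Z^1(B,V)|\,|V|^{s-1}$, which is \eqref{E:bal2}. \qed

\subsection{Proof of Theorem~\ref{T:test}}
The quotient $X'$ is $B'$-admissible. A target $\bH$ for $B'$ is also a target for $B$, and $\Sur(X',\bH)$ consists of the $\phi\in\Sur(X,\bH)$ that kill every $x_i$. For each $\phi$, the $\phi(x_i)$ are independent and uniform in $N=[H,\Gamma]$. So $X'$ has moments $m_s(\bH)|N|^{-r}=m_{s+r}(\bH)$, and the first claim follows from uniqueness. The second follows in the same way, since the random group of \cite{LWZB} has moments $[H:H^\Gamma]^{-1}$ by \cite[Theorem 6.2]{LWZB}. \qed

\bigskip
\begin{center}{\bf Part II: Counting extensions of a function field}\end{center}

\section{Relation between objects counted}\label{S:relation}
We fix $(q,C,S)$, with $S=\{P_1,\dots,P_s\}$, and a target $\bH$. Put
\[
N=[H,\Gamma],\qquad G=H\rtimes\Gamma,\qquad M=N\rtimes\Gamma,\qquad B_0=H_\Gamma=G/M.
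\]
Let $c$ be the set of conjugates in $G$ of the non-trivial elements of $\Gamma$. It generates $M$. Since $G=H^\Gamma M$, its $G$-classes and its $M$-classes agree, and they correspond to the non-trivial classes of $\Gamma$.

We base fundamental groups at $P_1$. The map $\beta$ gives a geometrically connected \'etale $B_0$-cover $C_0\to C$, with a rational point above $P_1$. We also choose a rational point of $C_0$ above each other $P_i$.

Let $\Hur_G$ be the $\F_q$-scheme parametrizing geometrically connected $G$-covers $Y\to C$, together with an identification $Y/M=C_0$ and a point of $Y$ above each chosen point of $C_0$. We require that there be $n$ branch points, all outside $S$, with local monodromy in $c$, and that each class of $c$ occur at least $L$ times. The scheme $\Hur_G$ is finite \'etale over $\Conf^n(C\setminus S)$; see \cite[XIII]{SGA} and \cite{Wew}. Taking $H=1$ defines $\Hur_\Gamma$, and $Y\mapsto Y/H$ defines a map $\Hur_G\to\Hur_\Gamma$.

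\begin{lemma}\label{L:ratio}
The average in Theorem~\ref{T:FF} equals $m_s(\bH)\,|\Hur_G(\F_q)|/|\Hur_\Gamma(\F_q)|$.
\end{lemma}

\begin{proof}
A connected cover with a marked rational point above $P_1$ is the same as a surjection from the absolute Galois group of $k$ that is trivial on the decomposition group at $P_1$. Counting the remaining marked points gives $|\Hur_\Gamma(\F_q)|=|\Gamma|^{s-1}|E(n,L)|$.

A non-trivial cyclic subgroup of $G$ meets $H$ trivially if and only if it is generated by an element of $c$. So $|\Hur_G(\F_q)|$ is $|M|^{s-1}$ times the number of pairs $(K,\psi)$, where $K\in E(n,L)$ and $\psi\colon X_K\rtimes\Gamma\to G$ is a surjection that induces $\beta$ and the identity of $\Gamma$.

The restriction of $\psi$ to $\Gamma$ is one of the $[N:N^\Gamma]$ sections of $G\to\Gamma$. Conjugation by $N$ permutes these sections transitively and does not change $\beta$. The $\psi$ that give the standard section correspond to $\Sur(X_K,\bH)$. The lemma follows, since $m_s(\bH)^{-1}=|N|^{s-1}[N:N^\Gamma]$.
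\end{proof}

We will use the usual comparison with topology. Lift $(C,S)$ and $C_0$ to the Witt vectors of $\overline\F_q$. Since $q$ is prime to $|G|$, the Hurwitz scheme lifts to a finite \'etale cover of the configuration space. The ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper scheme \cite{FM}.

In this situation, the geometric special and generic fibers of a finite \'etale cover have the same $\ell$-adic cohomology \cite[Proposition 7.7]{EVW}. We take $S_n$-invariants, as in the proof of \cite[Lemma 10.3]{LWZB}. It follows that specialization identifies the geometric components of $\Hur_G$ with those of the corresponding topological covering space. It also follows that the Betti numbers of $\Hur_G$ are bounded in terms of $G,g,s,n$.

\section{Braid orbits}\label{S:braid}
On a closed surface of genus $g$ with marked points $P_i$, fix a graph $\Lambda$ whose complement is a disc. Its edges are standard loops $a_1,b_1,\dots,a_g,b_g$ at $P_1$, and arcs from $P_1$ to $P_2,\dots,P_s$. We place the branch points in the disc.

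A marked cover is then described by its monodromies $x_e\in G$ along the edges $e$, and a tuple $(g_1,\dots,g_n)\in c^n$, subject to
\[
\prod_i[x_{a_i},x_{b_i}]\cdot g_1\cdots g_n=1.
\]
The coset $x_eM$ is prescribed by $C_0$, and we fix an element $x_e^0\in H^\Gamma$ in it. The cover is connected when the $x_{a_i}$, $x_{b_i}$, and $g_j$ generate $G$. Components of $\Hur_G$ are orbits of the braid group of the surface minus $S$. This group contains the braid group $\mathrm{Br}_n$ of the disc, which fixes the $x_e$.

\subsection{Orbits in the disc}
Let $U(M)$ be the group with generators $[x]$, for $x\in c$, and relations $[x][y][x]^{-1}=[xyx^{-1}]$. It has a multidegree homomorphism to $\Z^{c/M}$. We use the following form of the Conway--Parker theorem.

\begin{theorem}[{\cite[Theorems 2.5 and 3.1]{Wood}}]\label{T:CP}
The group $U(M)$ is a central extension of $M$, with kernel $K(M)$, say. The image of the associated map $H_2(M,\Z)\to K(M)$ is the subgroup of elements of multidegree zero. The kernel of that map is generated by the classes of commuting pairs $(x,y)$ with $x\in c$.

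Moreover, there is an $L_1$ with the following property. If every coordinate of the multidegree of $u\in U(M)$ is at least $L_1$, then the tuples in $c$ that generate $M$ and satisfy $[g_1]\cdots[g_n]=u$ form exactly one $\mathrm{Br}_n$-orbit.
\end{theorem}

Put $Z=H_2(N,\Z)_\Gamma$ and $A=H_2(N,\Z)_G$. We have $M^{\mathrm{ab}}=\Gamma^{\mathrm{ab}}$ and $H_2(M,\Z)=H_2(\Gamma,\Z)\oplus Z$. The classes of the commuting pairs above are killed by $|\Gamma|$. So the maps $\Gamma\to M\to\Gamma$ induce a decomposition
\begin{equation}\label{E:split}
K(M)=K(\Gamma)\times Z.
\end{equation}
The group $H^\Gamma$ acts on this by conjugation, trivially on the first factor.

\subsection{Normalizing the edges}
Call a disc disjoint from $\Lambda$ a \emph{bubble} if its boundary has trivial monodromy. The cover outside a bubble extends over the bubble without ramification. So dragging a bubble around a loop conjugates its entries by the monodromy of the loop, and changes nothing else. A \emph{block} is a bubble whose entries are $\operatorname{ord}(\gamma)$ copies of a single $\gamma\in c$.

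\begin{lemma}\label{L:normal}
Let $L$ be large in terms of $G,g,s$.
\begin{enumerate}
\item Every point of $\Hur_\Gamma$ is equivalent to one with all $x_e=1$.
\item Every point of $\Hur_G$ with all $x_e\in H$ is equivalent to one in which $x_e=x_e^0$ for all $e$, the $g_j$ generate $M$, and the image of $(g_j)$ in $\Gamma^n$ lies in the same $\mathrm{Br}_n$-orbit as before.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make a supply of blocks. In each class of $c$, some element $\gamma$ occurs at least $L/|c|$ times. Using $\mathrm{Br}_n$, we gather any prescribed number of blocks of this element, leaving at least one copy of $\gamma$ outside them. We do this for one class at a time.

The complement of the blocks still has monodromy group $G$. So by dragging we can conjugate each block by any element of $G$. We use this to assemble a reserve bubble containing one block for each element of $c$. Its monodromy group is the normal subgroup $M$, however it is joined to the base point.

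All later moves will avoid the reserve bubble. Consequently the $g_j$ will always generate $M$, and unused blocks can always be conjugated by all of $G$.

For (1), apply this with $H=1$. Pushing one point of a suitably conjugated block across an edge $e$ multiplies $x_e$ by any prescribed non-trivial element of $\Gamma$, and leaves the other edges alone. We do this once for each edge with $x_e\ne1$.

For (2), we note that dragging a block preserves the $\mathrm{Br}_n$-orbit of the image in $\Gamma^n$. Indeed, the $x_e$ are trivial in $\Gamma$, so the entries outside the block generate $\Gamma$. The same conjugation in $\Gamma$ can thus be achieved by a loop inside the disc.

Now take two blocks in the same class. Join a point of one to a point of the other by an arc $\delta$ that avoids the remaining blocks and meets $\Lambda$ once, in the edge $e$. Measure the local monodromies at the ends of $\delta$ along $e$ and $\delta$. After conjugating the two blocks, these are any prescribed $\gamma',\gamma''$ in that class.

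The half twist along $\delta$, in the appropriate direction, replaces $x_e$ by $\gamma'^{-1}\gamma''x_e$ and fixes the other edges. If $\gamma'$ and $\gamma''$ have the same image in $\Gamma$, then it fixes the $\Gamma$-cover. The elements $\gamma'^{-1}\gamma''$ obtained in this way include all $y^{-1}\gamma(y)$ with $y\in N$, so they generate $N$. Since $x_e\in Nx_e^0$, at most $|N|$ half twists for each edge reach $x_e^0$. Each half twist uses up two blocks.
\end{proof}

\begin{proposition}\label{P:orbits}
Let $L$ be large in terms of $G,g,s$, and let $\mathcal Y$ be a geometric component of $\Hur_\Gamma$. There is a coset $u_0Z\subset U(M)$ with the following properties.
\begin{enumerate}
\item Each $u\in u_0Z$ equals $[g_1]\cdots[g_n]$ for some point of $\Hur_G$ above $\mathcal Y$ with $x_e=x_e^0$ and with the $g_j$ generating $M$.
\item Every component above $\mathcal Y$ contains such a point.
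\item The component of such a point depends only on the image of $u_0^{-1}u$ in $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:normal}(1), we can represent $\mathcal Y$ by a point with trivial edge monodromies. Let $\bar u\in K(\Gamma)$ be the class of its tuple. Consider the elements of $U(M)$ that map to $\bar u$ in $U(\Gamma)$, and to $(\prod_i[x^0_{a_i},x^0_{b_i}])^{-1}\in N$ in $M$. By \eqref{E:split}, they form a coset $u_0Z$.

Theorem~\ref{T:CP}, applied to $M$ and to $\Gamma$, gives (1). It also shows that the component depends only on $u$. For (2), we first move a point so that its image is our representative of $\mathcal Y$, and then apply Lemma~\ref{L:normal}(2).

For (3), fix $\kappa\in K(\Gamma)$ with all coordinates at least $L_1$, and let $z\in Z$. For $L$ large, Theorem~\ref{T:CP} lets us represent $u$ by the concatenation of two generating tuples, the first of which has class $(\kappa,z)$. The first tuple is a bubble.

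Let $x$ be one of the $x^0_{a_i}$ or $x^0_{b_i}$. Dragging the bubble around the corresponding loop changes its class to $(\kappa,xz)$, and so multiplies $u$ by $(x-1)z$. These elements $x$ generate $G/M$, and $M$ acts trivially on $Z$. So the elements $(x-1)z$ generate the kernel of $Z\to A$.
\end{proof}

In particular, at most $|A|$ components lie above $\mathcal Y$.

\section{The action of Frobenius and the proof of Theorem~\ref{T:FF}}
Fix a rational tangential base point at $P_1$. Let $\bar\pi$ be the maximal pro-$\Sigma$ quotient of the geometric fundamental group of $C\setminus\{P_1\}$. Let $\pi=\bar\pi\rtimes\widehat\Z$ be the corresponding quotient of the arithmetic fundamental group, with Frobenius element $\mathrm{Fr}$. The map $\beta$ induces $\pi\to B_0$, which kills $\mathrm{Fr}$. We put $\cG=G\times_{B_0}\pi$, an extension of $\pi$ by $M$.

Since $M^{\mathrm{ab}}$ has order prime to $|A|$, we have $H^1(M,A)=0$ and $H^2(M,A)=\Hom(H_2(M,\Z),A)$. The projection $H_2(M,\Z)\to A$ is a $\pi$-invariant class. As $\bar\pi$ is free, we have $H^3(\pi,A)=0$. By the Hochschild--Serre spectral sequence, our class therefore extends to $\cG$. We fix a corresponding central extension
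\[
1\to A\to\widetilde\cG\to\cG\to1.
\]
Each $x\in c$ has a unique lift $\hat x\in\widetilde\cG$ of the same order.

Let $I$ be the tame inertia group at $P_1$. Let $\cT$ be the set of lifts to $\widetilde\cG$ of the map $I\to1\times\bar\pi$, whose image lies in $\cG$. This is a torsor under $\Hom(I,A)$, which has order $|A|$.

\begin{proposition}\label{P:inv}
There is an affine automorphism of $\cT$ with linear part $q^{-1}$, and a map from the geometric components of $\Hur_G$ to $\cT$, such that Frobenius corresponds to this automorphism. For $L$ large, the map is a bijection on the components above any geometric component of $\Hur_\Gamma$.
\end{proposition}

\begin{proof}
For a geometric branch divisor $D$, let $\Pi_D$ be the prime-to-$q$ geometric fundamental group of $C\setminus(D\cup\{P_1\})$. It is free on the $a_i$, the $b_i$, and loops around the points of $D$. A geometric point of $\Hur_G$ above $D$ gives a map $\phi\colon\Pi_D\to G$, and hence a map $\Pi_D\to\cG$.

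We lift the latter to $\widetilde\phi\colon\Pi_D\to\widetilde\cG$, requiring that the inertia groups at $D$ have images of order prime to $|A|$. Such a lift exists by freeness. Two such lifts differ by a homomorphism $\bar\pi\to A$. This is trivial on $I$, since the image of $I$ in $\bar\pi$ is generated by a product of commutators. So $\tau(\phi)=\widetilde\phi|_I\in\cT$ is well defined.

The geometric fundamental group of the configuration space acts on $\Pi_D$. It fixes $I$ pointwise, preserves the map to $\bar\pi$, and permutes the inertia subgroups at $D$. So it preserves $\tau$, and $\tau$ is constant on geometric components.

Frobenius induces an isomorphism $f\colon\Pi_D\to\Pi_{\mathrm{Fr}(D)}$. This is the $q$th power map on $I$, and it lies over conjugation by $\mathrm{Fr}$ on $\bar\pi$. It takes the point $\phi$ to $\phi\circ f^{-1}$. If $\widetilde{\mathrm{Fr}}$ is a lift of $(1,\mathrm{Fr})\in\cG$, then
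\[
\tau(\phi\circ f^{-1})=\widetilde{\mathrm{Fr}}\,\bigl(\tau(\phi)\circ f^{-1}\bigr)\,\widetilde{\mathrm{Fr}}^{\,-1}.
\]
Since $A$ is central, this defines an affine automorphism of $\cT$ with linear part $q^{-1}$.

Finally, consider the points in Proposition~\ref{P:orbits}(1). On a suitable generator of $I$, the invariant $\tau$ takes the value $\omega\,\hat g_1\cdots\hat g_n$. Here $\omega$ is a product of commutators that depends only on the $x_e^0$. The assignment $[x]\mapsto\hat x$ defines a map of central extensions of $M$, from $U(M)$ to the preimage of $M$ in $\widetilde\cG$. By naturality of the map from $H_2(M,\Z)$, it restricts to the projection $Z\to A$.

So as $u$ runs through $u_0Z$, the invariant takes all $|A|$ values. There are at most $|A|$ components above $\mathcal Y$, and the bijection follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FF}]
Since $q-1$ is prime to $|A|$, an affine automorphism of $\cT$ with linear part $q^{-1}$ has exactly one fixed point. By Proposition~\ref{P:inv}, the schemes $\Hur_G$ and $\Hur_\Gamma$ therefore have the same number $t$ of Frobenius fixed components. We have $t\ge1$, because $E(n,L)\ne\emptyset$.

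Both schemes are smooth of dimension $n$ and have bounded Betti numbers. By the Grothendieck--Lefschetz trace formula and Deligne's bounds \cite{Del}, each has $tq^n+O(q^{n-1/2})$ rational points. The theorem now follows from Lemma~\ref{L:ratio}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:FF}]
The group $B$ is generated by $2g$ elements, so there are only finitely many possibilities for $B^\cC$. The level $\cC$ targets, and hence the image of $\mu_{B,s}$ in $\cP_B^\cC$, depend only on $B^\cC$.

Suppose the corollary fails. Then for each $L$ there is an $n$ with counterexamples for arbitrarily large $q$. We choose one counterexample for each $L$, with $q$ growing so quickly that the error in Theorem~\ref{T:FF} tends to zero for every $H$. After passing to a subsequence, $B^\cC$ is constant. This contradicts Corollary~\ref{C:robust}.
\end{proof}

\begin{remark}\label{R:nonempty}
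For $q$ large in terms of $g$ and $s$, Riemann--Roch gives a map $C\to\mathbb P^1$ of degree $d=2g+s+1$ with simple poles that include $S$. By \cite[\S12]{LWZB}, for each residue of $q$ modulo $|\Gamma|^2$ there are infinitely many $n_0$ such that, for $q$ large, the set $E(n_0,L)$ for $(\mathbb P^1,\{\infty\})$ has $\gg q^{n_0}$ elements. Most of these covers are unramified at the critical values of our map. Their pullbacks to $C$ are then connected, so $E(dn_0,L)\ne\emptyset$ for $(C,S)$.
\end{remark}

\begin{remark}\label{R:roots}
In Part II, the hypothesis on $q-1$ was used only to count fixed points in $\cT$. Without it, the same proof gives the main term $|\cT^{\mathrm{Fr}}|\,m_s(\bH)$. The factor $|\cT^{\mathrm{Fr}}|$ is either $0$ or $|A[q-1]|$. It depends only on the base curve and the target, and not on $n$ or on the component of $\Hur_\Gamma$.
\end{remark}

\end{document}
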